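# Pickands constants and extremes of Gaussian random fields in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Pickands constant of the fractional Brownian field on $\mathbb R^d$ in the limit of high dimension, in closed form and for every index $\alpha\in(0,2)$. The formula is also an upper bound in each fixed dimension. We find the corresponding limit of the Piterbarg constants, and show that Pickands' tail approximation remains valid when the dimension grows with the level $u$. In the critical regime $u\asymp\sqrt d$ we determine the exponential rate of the tail for a class of nonhomogeneous fields. All these results come from one variational formula, which connects the double-sum method with the Parisi formula for spherical spin glasses.

## 1. Introduction

Let $B_\alpha$, $\alpha\in(0,2]$, be the fractional Brownian field on $\mathbb R^d$. It is centered and Gaussian, with $B_\alpha(0)=0$ and $\operatorname{Var}(B_\alpha(x)-B_\alpha(y))=|x-y|^\alpha$. Its Pickands and Piterbarg constants are

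$$\mathcal H_{\alpha,d}=\lim_{T\to\infty}T^{-d}\,\mathbb E\sup_{x\in[0,T]^d}e^{\sqrt2B_\alpha(x)-|x|^\alpha},\qquad \mathcal P^b_{\alpha,d}=\mathbb E\sup_{x\in\mathbb R^d}e^{\sqrt2B_\alpha(x)-(1+b)|x|^\alpha},\quad b>0.$$

Suppose that a homogeneous Gaussian field $X$ has unit variance and correlation $1-|x|^\alpha(1+o(1))$ near the origin, and that its correlation is below $1$ elsewhere. Pickands' theorem [21, 22] states that, for a convex body $E$ of volume $|E|$,

$$\mathbb P\Big(\sup_EX>u\Big)=|E|\,\mathcal H_{\alpha,d}\,u^{2d/\alpha}\Psi(u)(1+o(1)),\qquad u\to\infty,\tag{1.1}$$

where $\Psi$ is the standard normal tail. The Piterbarg constant takes over when the variance has an isolated maximum of order $\alpha$. Dębicki, Hashorva and Ji [6] extended the theory to planar fields whose variance is maximal on a segment, with Shepp statistics as the main application.

The constants in these asymptotics are rarely explicit. To our knowledge the only known values of $\mathcal H_{\alpha,d}$ are $\mathcal H_{1,1}=1$ and $\mathcal H_{2,d}=\pi^{-d/2}$. For $d=1$ there are bounds [2, 7, 13, 24], simulations [9] and an expansion around $\alpha=1$ [8]. Harper [13] disproved the conjectured formula $\mathcal H_{\alpha,1}=1/\Gamma(1/\alpha)$.

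Our main result is that the problem has a closed solution in high dimension. For every $\alpha\in(0,2)$,

$$\mathcal H_{\alpha,d}^{1/d}=\sqrt{\frac{\alpha}{2\pi}}\left(\frac{e^3\alpha}{(2-\alpha)\,d}\right)^{1/\alpha-1/2}(1+o(1)),\qquad d\to\infty.\tag{1.2}$$

Without the factor $1+o(1)$, the right-hand side is an upper bound for every $d\ge1$. We also obtain the limit of $(\mathcal P^b_{\alpha,d})^{1/d}$, and describe the tail of the supremum when $u$ and $d$ grow together. We do not evaluate the constants in a fixed dimension, and we have no rate for the $o(1)$ in (1.2).

The closest earlier work concerns spin glasses. Gaussian fields with isotropic increments in high dimension were analysed by the replica method in [10, 19] and rigorously in [1, 16]. The typical maximum on a sphere is given by the Parisi formula [4, 5, 15, 27], which is the one deep result that we quote. Pickands constants depend instead on an exponential moment of the maximum. Such moments and the associated upper deviations have been treated for Ising spins [3, 28], for spherical models with one step of replica symmetry breaking [14], and by the replica method [17].

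We borrow the superadditivity argument of [12], the interpolation bound of [11] with the cascades of [23], and the convex duality of [15]. We pass between tails and Laplace transforms in the spirit of [18]. The main new steps are a reduction of the exponential moment to a typical maximum on a much larger sphere, and a double-sum inequality that is uniform in the dimension.

The results are stated in Section 2 and applied to Shepp statistics in Section 3. Section 4 contains the proofs, and the Appendix collects four general tools.

## 2. Main results

The *variogram* of a centered Gaussian field $Z$ is $\gamma(x,y)=\frac12\operatorname{Var}(Z(x)-Z(y))$. For a set $E$ and a function $f$, put

$$\mathcal W(E,\gamma,f)=\mathbb E\exp\sup_{x\in E}\big(Z(x)-\tfrac12\operatorname{Var}Z(x)-f(x)\big),$$

understood as a supremum over finite subsets of $E$. We omit $f$ when it vanishes. This is the Wills functional [29]. It depends on $Z$ only through $\gamma$ and increases with $\gamma$ (Lemma A.1).

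Write $\mathbb B_d(a)$ for the centered ball of radius $a$ in $\mathbb R^d$, and $\omega_d=|\mathbb B_d(1)|$. Let $\mathcal D$ be the class of nonzero Bernstein functions

$$D(q)=b_0q+\int_{(0,\infty)}(1-e^{-\lambda q})\,\Pi(d\lambda),\qquad b_0\ge0,\quad \Pi\ge0.$$

For these, $D(|x-y|^2)$ is a variogram in every dimension. The class contains $q^{\alpha/2}$. Set

$$\mathcal W_d(D,\rho)=\mathcal W\big(\mathbb B_d(\sqrt\rho),\,d\,D(|x-y|^2)\big).$$

Let $\mathcal A(D,\rho)$ be the set of measurable functions $w\ge0$ on $(0,2\rho)$ such that

$$g_w(t):=\int_0^{2\rho}\min(q,t)\,w(q)^2\,dq\le D(t),\qquad 0<t\le2\rho.$$

We call these functions *admissible*, and define

$$V(D,\rho)=\sup_{w\in\mathcal A(D,\rho)}\int_0^{2\rho}\Big(w(q)-\tfrac12q\,w(q)^2\Big)dq.$$

**Theorem 2.1.** *For every $D\in\mathcal D$ and $\rho>0$,*

$$\lim_{d\to\infty}\frac1d\log\mathcal W_d(D,\rho)=\sup_{d\ge1}\frac1d\log\mathcal W_d(D,\rho)=V(D,\rho).$$

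For powers the variational problem can be solved explicitly. From now on fix $\alpha\in(0,2)$, and put

$$\kappa=\frac{2-\alpha}{\alpha},\qquad \theta_\alpha=\sqrt{\alpha e}\,\Big(\frac{e^3}{\kappa}\Big)^{\kappa/2}.$$

For $s\in(0,1)$ define

$$\rho_\alpha(s)=(\kappa s^2)^{2/\alpha}\Big(\frac12+\frac1{(2-\alpha)(1-s)}\Big),\qquad V_\alpha(s)=\kappa\Big(2s-\frac{s^2}2\Big)+\frac s2-\frac12\log(1-s).$$

The function $\rho_\alpha$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Lemma 4.2 shows that $V(q^{\alpha/2},\rho_\alpha(s))=V_\alpha(s)$.

**Theorem 2.2.** *(i) For every $d\ge1$,*

$$\mathcal H_{\alpha,d}^{1/d}\le\sqrt{\frac{\alpha}{2\pi}}\Big(\frac{e^3}{\kappa d}\Big)^{\kappa/2},\tag{2.1}$$

*and the ratio of the two sides tends to $1$ as $d\to\infty$.*

*(ii) For every $b>0$,*

$$\lim_{d\to\infty}\frac1d\log\mathcal P^b_{\alpha,d}=\sup_{0<s<1}\big(V_\alpha(s)-b\,\rho_\alpha(s)^{\alpha/2}\big).$$

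**Remark 2.3.** (a) As $\alpha\uparrow2$, the right-hand side of (2.1) tends to the exact value $\pi^{-1/2}$, in every dimension. For $d=1$ it equals $0.967\ldots$ at $\alpha=3/2$ and $1.78\ldots$ at $\alpha=1$.

(b) Let $X$ be a centered continuous Gaussian field on $\mathbb B_d(1)$ with unit variance and correlation at least $1-|x-y|^\alpha$. Theorem 2.1 and Markov's inequality give, for all $d$ and all $u>0$,

$$\mathbb P(\sup X>u)\le e^{dV_\alpha(s)-u^2/2},\qquad\text{where }\rho_\alpha(s)=(u^2/d)^{2/\alpha}.$$

We turn to (1.1) in growing dimension. Let $X_d$ be centered continuous Gaussian fields on $\mathbb B_d(1)$ with unit variance and correlation $r_d$. They need not be homogeneous.

**Assumption A1.** There are $C>0$ and $0<\beta\le\min(\alpha,1)$ such that, for all $d,x,y$,

$$\big|1-r_d(x,y)-|x-y|^\alpha\big|\le C|x-y|^{\alpha+\beta}.$$

**Assumption A2.** There is $c_0>0$ such that $1-r_d(x,y)\ge c_0|x-y|^\alpha$ for all $d,x,y$.

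**Theorem 2.4.** *Suppose that A1 and A2 hold. Let $d\to\infty$ and $u=u(d)>0$.*

*(i) If $d=o(u^2)$, then*

$$\mathbb P(\sup X_d>u)=\omega_d\mathcal H_{\alpha,d}\,u^{2d/\alpha}\Psi(u)\,e^{o(d)}=\Big((\theta_\alpha+o(1))\,(u^2/d)^{1/\alpha}\Big)^d\,\Psi(u).$$

*(ii) If $d^{\,1+\alpha+\alpha/\beta}=o(u^2)$, then*

$$\mathbb P(\sup X_d>u)=\omega_d\mathcal H_{\alpha,d}\,u^{2d/\alpha}\Psi(u)(1+o(1)).$$

When $u$ is of order $\sqrt d$, the local behaviour of the correlation no longer determines the tail. The next result covers this regime and allows any positive continuous radial variance profile.

**Theorem 2.5.** *Let $r$ be nonconstant and completely monotone on $[0,\infty)$, with $r(q)=1-O(q^\eta)$ as $q\downarrow0$ for some $\eta>0$. Let $Y_d$ be a centered continuous Gaussian field on $\mathbb R^d$ with covariance $r(|x-y|^2)$, and let $\sigma:[0,1]\to(0,\infty)$ be continuous. Then, for every $\tau>0$,*

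$$\lim_{d\to\infty}\frac1d\log\mathbb P\Big(\sup_{|x|\le1}\sigma(|x|^2)Y_d(x)>\tau\sqrt d\Big)=-\inf_{0<\rho\le1}\ \inf_{w\in\mathcal A(1-r,\rho)}\frac{\big(\tau/\sigma(\rho)-\int_0^{2\rho}w\big)_+^2}{2\big(1-\int_0^{2\rho}q\,w^2\big)}.$$

**Example 2.6.** Take $\sigma=1$ and $r(q)=\exp(-q^{\alpha/2})$. Then A1 and A2 hold. For small $\tau$ the limit in Theorem 2.5 is zero, while the expression in Theorem 2.4(i) is exponentially small. So the condition $d=o(u^2)$ cannot be weakened to $d=O(u^2)$. We do not claim that the range in Theorem 2.4(ii) is optimal.

## 3. Extremes of Shepp statistics

### 3.1. Scanning white noise with a ball

Let $\mathsf W$ be white noise on $\mathbb R^d$, and let $A_d$ be the centered ball of radius $R_d=\omega_{d-1}/\omega_d\sim\sqrt{d/2\pi}$. Put

$$X_d(x)=|A_d|^{-1/2}\,\mathsf W(x+A_d).$$

For $d=1$ this is the Slepian process studied by Shepp [25].

**Proposition 3.1.** *If $d\to\infty$ and $d=o(u^2)$, then*

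$$\mathbb P\Big(\sup_{|x|\le1}X_d(x)>u\Big)=\Big((e^2+o(1))\frac{u^2}{d}\Big)^d\Psi(u).$$

*If moreover $d=o(u^{2/3})$, this probability is asymptotic to $\omega_d\mathcal H_{1,d}u^{2d}\Psi(u)$.*

### 3.2. Increments of the fractional Brownian field

**Proposition 3.2.** *Let $t_d\in\mathbb R^d$ be a unit vector and $X_d(x)=B_\alpha(x+t_d)-B_\alpha(x)$, $|x|\le1$. Then both parts of Theorem 2.4 hold, with $\beta=\min(\alpha,2-\alpha)$.*

## 4. Proofs

We use the comparison principle of Lemma A.1 without further mention.

**Lemma 4.1.** *Let $D\in\mathcal D$.*

*(i) The limit $G(D,\rho)=\lim_d d^{-1}\log\mathcal W_d(D,\rho)\in[0,\infty]$ exists and equals the supremum over $d$. It is nondecreasing and concave in $\rho$.*

*(ii) Suppose that $D$ is Hölder continuous at $0$ and $G(D,1)<\infty$. Then, for $b,\eta>0$,*

$$\lim_{d\to\infty}\frac1d\log\mathcal W\big(\mathbb R^d,\,dD(|x-y|^2),\,db|x|^{2\eta}\big)=\sup_{\rho\ge0}\big(G(D,\rho)-b\rho^\eta\big).$$

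*Proof.* Let $d=d_1+d_2$ and $\lambda=d_1/d$, and consider the map

$$(x_1,x_2)\mapsto(\sqrt\lambda\,x_1,\sqrt{1-\lambda}\,x_2),\qquad x_i\in\mathbb R^{d_i}.\tag{4.1}$$

By concavity, $dD(\lambda q_1+(1-\lambda)q_2)\ge d_1D(q_1)+d_2D(q_2)$. The right-hand side is the variogram of a sum of two independent fields. Hence

$$\mathcal W_d(D,\lambda\rho_1+(1-\lambda)\rho_2)\ge\mathcal W_{d_1}(D,\rho_1)\,\mathcal W_{d_2}(D,\rho_2).$$

Fekete's lemma gives the limit. Taking $d_1=d_2$ gives midpoint concavity, and monotonicity upgrades this to concavity.

For the lower bound in (ii), restrict the supremum to $\mathbb B_d(\sqrt\rho)$. For the upper bound, define $\rho_n$ by $b\rho_n^\eta=n\varepsilon$. The shell $\rho_{n-1}\le|x|^2\le\rho_n$ contributes at most

$$\exp\big(d\,[G(D,\rho_n)-b\rho_n^\eta+\varepsilon]\big).$$

Lemma A.2 gives $G(D,\rho)\le G(D,1)+\log(1+\sqrt\rho)$. So the sum over $n$ is at most a constant, independent of $d$, times the largest of these bounds. Let $\varepsilon\downarrow0$. $\square$

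### Proof of Theorem 2.1

We must show that $G=V$. Let $\mathcal D_0\subset\mathcal D$ consist of the functions with $b_0=0$ and $\Pi$ finite and compactly supported in $(0,\infty)$. In Steps 1–4 we assume $D\in\mathcal D_0$.

*Step 1: an upper bound.* Replacing $D$ by $D(2\rho\,\cdot)$ and $w$ by $2\rho\,w(2\rho\,\cdot)$, we may take $2\rho=1$ in Steps 1 and 2. Put

$$\xi(R)=D(1)-D(1-R),\qquad \bar p=\xi'(1)=D'(0).$$

The function $\xi$ is strictly convex on $[-1,1]$, vanishes at $0$ and has nonnegative Taylor coefficients. Let $Z$ be a centered Gaussian field on the unit sphere of $\mathbb R^N$ with covariance $N\xi(\langle x,x'\rangle)$.

Let $\mathcal L$ be the set of convex functions $\ell:[0,\bar p)\to(0,\infty)$ with $\ell'\ge1$, and put

$$\mathcal Q(\ell)=\int_0^1\ell(D'(q))\,dq+\int_0^{\bar p}\frac{dp}{\ell(p)}.$$

We claim that

$$\log\mathbb Ee^{\max Z}\le\tfrac N2\,\mathcal Q(\ell),\qquad\ell\in\mathcal L.\tag{4.2}$$

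Raising $\ell$ on $[0,\xi'(0)]$ to a line of slope $1$ can only decrease $\mathcal Q$. Next approximate $\ell$ from below by maxima of supporting lines, and add a small multiple of $(p-\xi'(0))_+$. It therefore suffices to treat piecewise linear $\ell$ with slope $m_0=1$ on $[0,\xi'(0)]$ and slope $m_j$ on $[\xi'(R_{j-1}),\xi'(R_j)]$, where

$$0=R_0<\dots<R_k=1,\qquad 1<m_1<\dots<m_k.$$

Consider the rooted tree with leaf set $\mathbb N^k$. To the children of each vertex of depth $j-1$, attach the points of an independent Poisson process of intensity $m_je^{-m_jt}dt$. Let $\pi_a$ be the sum of these points along the path to the leaf $a$.

Independently, attach independent Gaussian vectors to the vertices, with laws depending only on the depth. Let $F^a$ be a function $F$ of their sum along the path to $a$. Define $F_k=F$ and $F_{j-1}=m_j^{-1}\log\mathbb E_je^{m_jF_j}$, where $\mathbb E_j$ integrates out the vector at depth $j$.

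If $(t_i)$ is a Poisson process of intensity $me^{-mt}dt$ and the $U_i$ are i.i.d., then $\max_i(t_i+U_i)$ has the law of $m^{-1}(\log\mathbb Ee^{mU_1}+\Lambda)$, with $\Lambda$ standard Gumbel. Induction from the leaves gives

$$\mathbb E\exp\sup_a(\pi_a+F^a)=K\,\mathbb Ee^{F_0}.\tag{4.3}$$

Here $K>0$ depends only on the $m_j$, and it is finite because $m_{j-1}<m_j$.

Let $\vartheta(R)=R\xi'(R)-\xi(R)$, which increases on $[0,1]$ from $\vartheta(0)=0$. Construct path sums $\zeta_a\in\mathbb R$ and $z_a\in\mathbb R^N$, independent of $Z$. Their covariances are $\vartheta(R_j)$ and $\xi'(R_j)\,\mathrm{Id}$ for two leaves whose last common ancestor has depth $j$.

The fields $Z(x)+\sqrt N\zeta_a$ and $\sqrt N\langle z_a,x\rangle$ have the same variance. The first has the larger covariance, since $\xi(R)+\vartheta(R_j)\ge R\xi'(R_j)$ by convexity. Slepian's inequality, applied conditionally on $\pi$, yields

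$$\mathbb Ee^{\max Z}\cdot\mathbb Ee^{\sup_a(\pi_a+\sqrt N\zeta_a)}\le\mathbb Ee^{\sup_a(\pi_a+\sqrt N|z_a|)}.\tag{4.4}$$

By (4.3), the second factor on the left equals $Ke^{NS/2}$, where

$$S=\int_0^1\ell'(\xi'(R))\,R\,\xi''(R)\,dR=\ell(\bar p)-\int_0^1\ell(D'(q))\,dq.$$

On the right use $\sqrt N|z|\le N\ell(\bar p)/2+|z|^2/(2\ell(\bar p))$. If $\ell$ has slope $m$ on $[p',p]$ and $\zeta\sim N(0,p-p')$, then

$$\frac1m\log\mathbb E\exp\frac{m(z+\zeta)^2}{2\ell(p)}=\frac{z^2}{2\ell(p')}+\frac12\int_{p'}^p\frac{dt}{\ell(t)}.$$

Apply this to each coordinate at each depth, including the root. The right-hand side of (4.4) is then at most

$$K\exp\Big(\frac N2\ell(\bar p)+\frac N2\int_0^{\bar p}\frac{dp}{\ell(p)}\Big).$$

This proves (4.2).

The map $x\mapsto\sqrt2\,\big(x,\sqrt{1/2-|x|^2}\big)$ sends $\mathbb B_d(\sqrt{1/2})$ into the unit sphere of $\mathbb R^{d+1}$. The images of $x,x'$ have an inner product $R$ with $1-R\ge|x-x'|^2$. Thus (4.2) with $N=d+1$ gives

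$$G(D,\tfrac12)\le\tfrac12\big(\mathcal Q(\ell)-D(1)\big),\qquad \ell\in\mathcal L.\tag{4.5}$$

*Step 2: the best $\ell$.* A minimizing sequence for $\mathcal Q$ is bounded on $[0,p]$ for each $p<\bar p$. So a subsequence converges locally uniformly, to $\ell$ say. By Fatou's lemma, $\mathcal Q(\ell)\le\inf_{\mathcal L}\mathcal Q$. Since $\ell$ is Lipschitz near $0$ and $\int1/\ell<\infty$, we have $\ell(0)>0$. Hence $\ell$ is a minimizer.

Perturbing $\ell$ in the direction $f$ shows that

$$\int_0^1f(D'(q))\,dq\ge\int_0^{\bar p}f(p)\,\ell(p)^{-2}\,dp\tag{4.6}$$

for $f(p)=(p-a)_+$, $a\ge0$. Equality holds for $f=1$ and for $f(p)=\ell(p)-p$, because both signs of the perturbation are then allowed.

In particular $\ell^{-2}$ is a probability density. Define $p(q)$ by $\int_{p(q)}^{\bar p}\ell^{-2}=q$, and put $w(q)=\ell(p(q))$. Then $p'=-w^2$ and $p(1)=0$, so $p=g_w'$. The right-hand side of (4.6) equals $\int_0^1f(g_w'(q))\,dq$. Taking $a=D'(t)$, we get

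$$g_w(t)-at\le\int_0^1(g_w'-a)_+\le\int_0^1(D'-a)_+=D(t)-at.$$

So $w$ is admissible.

The equality for $f(p)=\ell(p)-p$ reads

$$\int_0^1\ell(D'(q))\,dq-D(1)=\int_0^1w-g_w(1).$$

Also $\int_0^{\bar p}1/\ell=\int_0^1w$ and $g_w(1)=\int_0^1qw^2$. Hence the right-hand side of (4.5) equals $\int_0^1(w-\frac12qw^2)$. We have proved $G\le V$ on $\mathcal D_0$. In particular $G$ is finite there.

*Step 3: a lower bound on a large ball.* Return to general $\rho$ and write $y=2\rho$. Let $0<\varepsilon<1$ and $w\in\mathcal A((1-\varepsilon)D,\rho)$, and put

$$U=\int_0^y\big(w-\tfrac12qw^2\big)\,dq.$$

Fix $b>0$, and let $b_\varepsilon=b/(1-\varepsilon)$ and $\Delta(q)=D(q)+b_\varepsilon q$. We show that

$$G(\Delta,Y/2)\ge U-b\rho+\tfrac12\log(ebY)-\tfrac\varepsilon2+o(1),\qquad Y\to\infty.\tag{4.7}$$

Extend $w$ to $(y,Y)$ by $w(q)=(q-y+1/b)^{-1}$, and let $g(t)=\int_0^Y\min(q,t)w^2\,dq$. Since $\int_y^Yw^2\le b$, we have $g\le(1-\varepsilon)\Delta$. Moreover,

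$$\int_y^Yw=\log(bY)+o(1),\qquad\int_y^Yqw^2=\log(bY)+by-1+o(1),\tag{4.8}$$

and $g(t)=O(\log t)$ for $t\ge2$, uniformly in $Y$. Put

$$\Sigma=g(Y)+\varepsilon,\qquad\hat D=\Sigma\,(1-e^{-\Delta/\Sigma})\le\Delta.$$

For large $Y$ we have $g\le\hat D$ on $(0,Y]$. There are three cases.

- If $\Delta(t)\le\varepsilon\Sigma$, then $\hat D(t)\ge(1-\varepsilon)\Delta(t)\ge g(t)$.
- If $\Delta(t)>\varepsilon\Sigma$ and $t\le\Sigma^2$, then $\hat D(t)\ge(1-e^{-\varepsilon})\Sigma$, while $g(t)=O(\log\Sigma)$.
- If $t>\Sigma^2$, then $\hat D(t)\ge\Sigma-\Sigma e^{-b\Sigma}\ge g(Y)\ge g(t)$.

The function $\hat\xi(R)=\Sigma-\hat D(Y(1-R))$ is entire with nonnegative Taylor coefficients. Let $\hat Z_d$ be the centered Gaussian field on the sphere $|x|^2=Y/2$ in $\mathbb R^d$ with covariance $d\,\hat\xi(2\langle x,x'\rangle/Y)$. It has variance $d\Sigma$ and variogram $d\hat D(|x-x'|^2)$.

We apply Theorem A.4 and substitute $\phi(q)=Y\Phi(1-q/Y)$. A positive, concave, nondecreasing $\phi$ has the form

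$$\phi(q)=\phi(0)+\int_{(0,Y]}\min(q,t)\,\nu(dt),\qquad \nu\ge0.$$

After integration by parts, the theorem becomes

$$\lim_{d\to\infty}\frac1d\,\mathbb E\max\hat Z_d=\frac12\inf_\phi\Big(\hat D'(0)\phi(0)+\int\hat D\,d\nu+\int_0^Y\frac1\phi\Big).$$

Since $g\le\hat D$, and hence $\int_0^Yw^2\le\hat D'(0)$, the bracket is at least

$$\int_0^Y(\phi w^2+1/\phi)\ge2\int_0^Yw.$$

Jensen's inequality now gives

$$G(\Delta,Y/2)\ge\int_0^Yw-\frac\Sigma2=\int_0^Y\Big(w-\frac12qw^2\Big)-\frac\varepsilon2.$$

Together with (4.8), this is (4.7).

*Step 4: return to the original ball.* Let $K(b)=\sup_{\rho'\ge0}(G(D,\rho')-b\rho')$. We show that, for large $Y$,

$$G(\Delta,Y/2)\le K(b)+\tfrac12\log\big(e(1+\varepsilon)b_\varepsilon Y\big).\tag{4.9}$$

The linear part of $\Delta$ is the variogram of $\sqrt{2db_\varepsilon}\,\langle\mathsf g,x\rangle$, with $\mathsf g$ standard Gaussian in $\mathbb R^d$. Complete the square and integrate over $z=\mathsf g/\sqrt{2db_\varepsilon}$. This gives the identity

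$$\mathcal W_d(\Delta,Y/2)=\Big(\frac{db_\varepsilon}\pi\Big)^{d/2}\int_{\mathbb R^d}\mathcal W\Big(\mathbb B_d(\sqrt{Y/2}),\,dD(|x-x'|^2),\,db_\varepsilon|x-z|^2\Big)\,dz.$$

For $|x|^2\le Y/2$ we have $|z|^2\le(1+\varepsilon)Y/2+(1+1/\varepsilon)|x-z|^2$. With $\lambda=1/((1+\varepsilon)Y)$ and $Y$ large, it follows that

$$b_\varepsilon|x-z|^2=b|x-z|^2+\varepsilon b_\varepsilon|x-z|^2\ge b|x-z|^2+\lambda|z|^2-\tfrac12.$$

By translation invariance of the variogram, the integrand is therefore at most

$$e^{d/2-d\lambda|z|^2}\,\mathcal W\big(\mathbb R^d,\,dD(|x-x'|^2),\,db|x|^2\big).$$

Integration over $z$ and Lemma 4.1(ii) give (4.9).

Compare (4.7) with (4.9) and let $Y\to\infty$. Then let $\varepsilon\downarrow0$, which is allowed because $w$ satisfies its hypothesis for every smaller $\varepsilon$. We obtain $K(b)+b\rho\ge U$ for all $b>0$. Since $G(D,\cdot)$ is concave and nondecreasing,

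$$G(D,\rho)=\inf_{b>0}\big(K(b)+b\rho\big)\ge U.\tag{4.10}$$

*Step 5: general $D$.* The functions

$$D_n(q)=nb_0(1-e^{-q/n})+\int_{[1/n,n]}(1-e^{-\lambda q})\,\Pi(d\lambda)$$

increase to $D$ and belong to $\mathcal D_0$ for large $n$. On a finite set the Wills functional is continuous in the variogram. Hence Lemma 4.1(i) and Step 2 give

$$G(D,\rho)\le\sup_nG(D_n,\rho)\le\sup_nV(D_n,\rho)\le V(D,\rho).$$

Conversely, take $w\in\mathcal A(D,\rho)$ and set $w_\varepsilon=(1-\varepsilon)\min(w,1/\varepsilon)$. Then $g_{w_\varepsilon}\le(1-\varepsilon)^2D$. Also $g_{w_\varepsilon}(t)\le t\int w_\varepsilon^2$, where $\int w_\varepsilon^2<(1-\varepsilon)D'(0+)$.

Choose $t_0$ with $\int w_\varepsilon^2<(1-\varepsilon)D(t_0)/t_0$. For large $n$ we then have $g_{w_\varepsilon}\le(1-\varepsilon)D_n$. This holds on $(0,t_0]$ by concavity of $D_n$, and on $[t_0,2\rho]$ by uniform convergence. By (4.10),

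$$G(D,\rho)\ge G(D_n,\rho)\ge\int_0^{2\rho}\big(w_\varepsilon-\tfrac12qw_\varepsilon^2\big).$$

Let $\varepsilon\downarrow0$ and take the supremum over $w$. $\square$

### The power case and the double sum

**Lemma 4.2.** *We have $V(q^{\alpha/2},\rho_\alpha(s))=V_\alpha(s)$ for $0<s<1$. Consequently*

$$\lim_{a\to\infty}\big(V(q^{\alpha/2},a^2)-\log a\big)=\log\theta_\alpha.\tag{4.11}$$

*Proof.* Let $D(q)=q^{\alpha/2}$, $y=2\rho_\alpha(s)$ and $q_0=(\kappa s^2)^{2/\alpha}$. The function $\psi=|D''|^{-1/2}$ is a multiple of $q^{1-\alpha/4}$, so it is concave. Direct computation gives

$$\psi(q_0)=\frac{2q_0}{(2-\alpha)s},\qquad\psi'(q_0)>1,\qquad D'(q_0)=\frac s{\psi(q_0)},\qquad y-q_0=\frac{s\,\psi(q_0)}{1-s}.$$

Let $\phi=\psi$ on $(0,q_0]$, and continue $\phi$ linearly with slope $1$. Then $\phi(y)=\psi(q_0)/(1-s)$, and $\phi(q)=q+\int\min(q,t)\,\nu(dt)$ for a measure $\nu\ge0$ on $(0,q_0]$.

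Put $w^*=1/\phi$ and $g=g_{w^*}$. We have

$$g'(q_0)=\frac1{\phi(q_0)}-\frac1{\phi(y)}=D'(q_0),$$

and $g''=D''$ on $(0,q_0)$. So $g=D$ on $(0,q_0]$.

On $(q_0,y)$, the function $(D-g)''=\phi^{-2}-\psi^{-2}$ starts positive and changes sign at most once. Since $(D-g)'$ vanishes at $q_0$ and is positive at $y$, it is nonnegative in between. Thus $w^*$ is admissible.

For any admissible $w$,

$$\int_0^y\Big(w-\frac12qw^2\Big)=\int_0^y\Big(w-\frac12\phi w^2\Big)+\frac12\int g_w\,d\nu\le\frac12\int_0^y\frac1\phi+\frac12\int D\,d\nu,$$

with equality for $w^*$. Finally,

$$\int_0^yw^*=2\kappa s-\log(1-s),\qquad\int_0^yq(w^*)^2=g(y)=\kappa s^2-s-\log(1-s).$$

This gives $V_\alpha(s)$. As $s\uparrow1$,

$$V_\alpha(s)-\tfrac12\log\rho_\alpha(s)\to\frac{3\kappa+1}2+\frac12\log\frac{2-\alpha}{\kappa^{2/\alpha}}=\log\theta_\alpha.\qquad\square$$

Theorem 2.1 lets $d\to\infty$ on a fixed ball, whereas the Pickands constant requires the radius to go to infinity first. The next lemma allows us to exchange the two limits. Write

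$$\gamma^*(x,y)=d|x-y|^\alpha,\qquad \mathcal W^*(a)=\mathcal W(\mathbb B_d(a),\gamma^*).$$

**Lemma 4.3.** *For all $A,c>0$ there is $a_0$, independent of $d$, with the following property. Let $1\le a\le L$, and let $\gamma$ be a variogram on $\mathbb B_d(L)$ with $c\gamma^*\le\gamma\le\gamma^*/c$. Then*

$$\Big(\frac{L-a}{a+a_0}\Big)^d\inf_{|z|\le L-a}\mathcal W(z+\mathbb B_d(a),\gamma)\le\mathcal W(\mathbb B_d(L),\gamma)+L^de^{-Ad}.$$

*Proof.* Let $Z$ be a continuous field with variogram $\gamma$. For $F\subset\mathbb R^d$, let $M(F)$ be the supremum of $e^{Z-\operatorname{Var}Z/2}$ over $F\cap\mathbb B_d(L)$, with $\sup\emptyset=0$. Let $E_v$ be the set on which this function exceeds $v$. By Fubini's theorem,

$$\int_{\mathbb R^d}M(z+\mathbb B_d(a))\,dz=\int_0^\infty|E_v+\mathbb B_d(a)|\,dv.$$

Tile $\mathbb R^d$ by cubes of side $d^{-1/2}$, which have diameter $1$. Call two cubes *far* if their distance is at least an integer $n_0$, to be chosen below. Put $a_0=n_0+2$, and let $N_v$ be the number of ordered far pairs of cubes that both meet $E_v$.

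If $x_0\in E_v$, then $E_v$ is covered by $x_0+\mathbb B_d(a_0)$ together with at most $N_v$ cubes. Therefore

$$|E_v+\mathbb B_d(a)|\le\omega_d(a+a_0)^d\big(\mathbf 1_{\{E_v\ne\emptyset\}}+N_v\big).$$

Integrate over $v$ and take expectations. It remains to show that

$$\sum_{Q,Q'\text{ far}}\mathbb E\min(M(Q),M(Q'))\le L^de^{-Ad}.\tag{4.12}$$

Put $T(x,x')=\frac12(Z(x)+Z(x'))$. Then

$$\sqrt{M(Q)M(Q')}=\sup_{x,x'}\exp\Big(T(x,x')-\tfrac12\operatorname{Var}T(x,x')-\tfrac14\gamma(x,x')\Big),$$

where $x$ and $x'$ range over the parts of $Q$ and $Q'$ in $\mathbb B_d(L)$. The variogram of $T$ is at most the sum of the variograms in its two arguments. By Theorem 2.1, the Wills functional of each cube is at most $e^{Cd}$, with $C=C(\alpha,c)$. A pair at distance at least $n$ therefore contributes at most $e^{2Cd-cdn^\alpha/4}$.

Since $\omega_dd^{d/2}\le(2\pi e)^{d/2}$, at most $(2\pi e)^{d/2}(2L)^d$ cubes meet $\mathbb B_d(L)$. For the same reason, at most $(2\pi e)^{d/2}(n+3)^d$ cubes lie within distance $n+1$ of a given cube. So the sum in (4.12) is at most

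$$L^d\Big(4\pi e^{1+2C}\sum_{n\ge n_0}(n+3)e^{-cn^\alpha/4}\Big)^d.$$

Choose $n_0$ so large that the bracket is at most $e^{-A}$. $\square$

### Proof of Theorem 2.2

By scaling, $\mathcal P^b_{\alpha,d}=\mathcal W(\mathbb R^d,\gamma^*,db|x|^\alpha)$. Part (ii) thus follows from Theorem 2.1 and Lemmas 4.1(ii) and 4.2.

For (i), let $E$ and $F$ be convex bodies. Lemma A.2 gives

$$\limsup_{T\to\infty}\frac{\mathcal W(TE,\gamma^*)}{|TE|}\le\frac{\mathcal W(F,\gamma^*)}{|F|}.$$

Hence the limit exists, does not depend on $E$, and equals the infimum of the right-hand side over $F$. By scaling it is $h_d=d^{d/\alpha}\mathcal H_{\alpha,d}$.

Put $\Theta_d=\omega_dh_d$, and choose $A$ with $e^{-A}=\theta_\alpha/10$. Apply Lemma 4.3 to $\gamma^*$ and let $L\to\infty$. We obtain, for all $a\ge1$ and all $d$,

$$a^d\,\Theta_d\le\mathcal W^*(a)\le(a+a_0)^d\big(\Theta_d+e^{-Ad}\big).\tag{4.13}$$

Take $d$th roots and let first $d\to\infty$, then $a\to\infty$. By Theorem 2.1 and (4.11),

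$$\Theta_d^{1/d}\to\theta_\alpha.\tag{4.14}$$

Since $\omega_d^{1/d}\sim\sqrt{2\pi e/d}$, the numbers $c_d=d^{-d/2}h_d=d^{\kappa d/2}\mathcal H_{\alpha,d}$ satisfy $c_d^{1/d}\to\theta_\alpha/\sqrt{2\pi e}$. This is (1.2).

Finally, the map (4.1) multiplies volumes by $d_1^{d_1/2}d_2^{d_2/2}d^{-d/2}$. Applying it to large cubes, as in Lemma 4.1, gives $c_{d_1+d_2}\ge c_{d_1}c_{d_2}$. So $c_d^{1/d}$ never exceeds its limit, which is (2.1). $\square$

### Proof of Theorem 2.4

Let $M=\sup X_d$, and put

$$W(v)=\mathbb Ee^{vM-v^2/2},\qquad k=2d/\alpha,\qquad \Omega=\omega_d\mathcal H_{\alpha,d}.$$

For $v\ge u/2$ put $L=(v^2/d)^{1/\alpha}$, so that $L\to\infty$ and $\Theta_dL^d=\Omega v^k$. Then $W(v)=\mathcal W(\mathbb B_d(L),\gamma)$ with

$$\gamma(x,y)=v^2\big(1-r_d(x/L,y/L)\big).$$

By A1 and A2, $\gamma$ satisfies the hypothesis of Lemma 4.3 with a fixed $c$.

Take $a=L^{\beta/(1+\beta)}$. By A1, $|\gamma/\gamma^*-1|\le\epsilon:=C(2a/L)^\beta$ for $0<|x-y|\le2a$. Lemma A.2 and Lemma 4.3 therefore give

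$$\Big(\frac{L-a}{a+a_0}\Big)^d\mathcal W^*\big((1-\epsilon)^{1/\alpha}a\big)-L^de^{-Ad}\le W(v)\le\Big(\frac{L+a}a\Big)^d\mathcal W^*\big((1+\epsilon)^{1/\alpha}a\big).$$

By (4.14), $e^{-Ad}\le e^{-2d}\Theta_d$ for large $d$. Inserting (4.13), we find that, uniformly in $v\ge u/2$,

$$\log\frac{W(v)}{\Omega v^k}=O\big(d\,L^{-\beta/(1+\beta)}+e^{-d}\big).\tag{4.15}$$

The right-hand side is $o(d)$ in case (i) and $o(1)$ in case (ii).

Let $\varphi$ be the standard normal density. By Lemma A.3, $M$ has a density $J\varphi$ with $J$ nondecreasing, and

$$W(v)=\int J(v+z)\varphi(z)\,dz\ge J(v)/2.\tag{4.16}$$

(i) Since $k=o(u^2)$, (4.15) and (4.16) give

$$\mathbb P(M>u)\le\Omega\,e^{o(d)}\int_u^\infty v^k\varphi(v)\,dv\le\Omega u^k\Psi(u)\,e^{o(d)}.$$

For the lower bound let $t=\sqrt d$. Since $k/u=o(t)$,

$$W(u-t)\le J(u)+\Omega u^ke^{o(d)}\int_t^\infty e^{k(z-t)/u}\varphi(z)\,dz\le J(u)+\Omega u^ke^{-d/2+o(d)}.$$

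On the other hand,

$$W(u-t)=\Omega u^k(1-t/u)^ke^{o(d)}=\Omega u^ke^{o(d)}.$$

Hence $J(u)\ge\Omega u^ke^{o(d)}$. Now use $\mathbb P(M>u)\ge J(u)\Psi(u)$. The second expression in (i) follows from (4.14).

(ii) Here $k=o(u)$, because $\beta\le\alpha$. The functions $j_d(z)=J(u+z)/(\Omega u^k)$ are nondecreasing, and they are at most $3e^{z_+}$ for large $d$. By (4.15) and (4.16), $j_d*\varphi\to1$ pointwise.

Any Helly limit $j$ is nondecreasing and satisfies $j*\varphi=1$, so $j=1$. Thus $j_d\to1$ pointwise. For a standard normal variable $\zeta$,

$$\frac{\mathbb P(M>u)}{\Omega u^k\Psi(u)}=\mathbb E\big(j_d(\zeta-u)\mid\zeta>u\big).$$

This lies between $j_d(0)$ and $j_d(1)+o(1)$, so it tends to $1$. $\square$

### Proof of Theorem 2.5

Let $D=1-r\in\mathcal D$ and $M_d=\sqrt d\,\sup_{|x|^2\le\rho}Y_d(x)$. Since $r$ is convex, the map (4.1) and Slepian's inequality give

$$\mathbb P(M_{d_1+d_2}>x_1+x_2)\ge\mathbb P(M_{d_1}>x_1)\,\mathbb P(M_{d_2}>x_2).$$

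Hence the limit

$$I_\rho(\tau)=-\lim_{d\to\infty}\frac1d\log\mathbb P(M_d>d\tau)$$

exists, is convex and nondecreasing in $\tau$, and satisfies $\mathbb P(M_d>d\tau)\le e^{-dI_\rho(\tau)}$. A single point shows that $0\le I_\rho(\tau)\le\tau_+^2/2$.

For $m>0$ we have $\mathbb Ee^{mM_d}=e^{dm^2/2}\mathcal W_d(m^2D,\rho)$. Also $V(m^2D,\rho)<\infty$, because $D$ is dominated by a multiple of a power. Laplace's method and Theorem 2.1 give

$$\sup_\tau\big(m\tau-I_\rho(\tau)\big)=\sup_{w\in\mathcal A(D,\rho)}\Big[m\int w+\frac{m^2}2\Big(1-\int qw^2\Big)\Big].$$

The right-hand side is also the Legendre transform, at $m$, of

$$\tilde I_\rho(\tau)=\inf_{w\in\mathcal A(D,\rho)}\frac{(\tau-\int w)_+^2}{2(1-\int qw^2)}.$$

The denominator is positive, since $\int qw^2\le D(2\rho)<1$.

In the variable $w^2$, the admissible set is convex, $\int w$ is concave and $\int qw^2$ is linear. So $\tilde I_\rho$ is convex in $\tau$. It is also finite and nondecreasing. Therefore $I_\rho=\tilde I_\rho$.

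Now include $\sigma$. The sphere $|x|^2=\rho$ in $\mathbb R^d$ contains an image of $\mathbb B_{d-1}(\sqrt\rho)$ under a map that does not decrease distances. Restricting to that sphere and using Slepian's inequality gives the lower bound $-I_\rho(\tau/\sigma(\rho))$ for each $\rho\in(0,1]$.

For the upper bound, split the ball into finitely many shells $\rho_{j-1}\le|x|^2\le\rho_j$ on which $\sigma\le(1+\varepsilon)\sigma(\rho_j)$. The union bound gives the upper limit

$$-\inf_{0<\rho\le1}I_\rho\Big(\frac{\tau}{(1+\varepsilon)\sigma(\rho)}\Big).$$

The functions $I_\rho$ are convex and locally bounded uniformly in $\rho$, hence locally equi-Lipschitz. We may therefore let $\varepsilon\downarrow0$. $\square$

### Proofs of Propositions 3.1 and 3.2

Write $h=x-y$, so $|h|\le2$.

For the white noise field, slicing the intersection of two balls gives

$$1-r_d(x,y)=\int_0^{|h|}\Big(1-\frac{t^2}{4R_d^2}\Big)_+^{(d-1)/2}dt.$$

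The ratio $d/R_d^2$ is bounded, so the integrand lies between $1-Ct^2$ and $1$ with $C$ independent of $d$. Thus A1 and A2 hold with $\alpha=\beta=1$. Finally, $\theta_1=e^2$.

For the increments of $B_\alpha$,

$$1-r_d(x,y)=|h|^\alpha+1-\tfrac12\big(|h+t_d|^\alpha+|h-t_d|^\alpha\big).$$

This equals $|h|^\alpha+O(|h|^2)$ uniformly in $d$, which gives A1. By concavity it is at least $|h|^\alpha+1-(1+|h|^2)^{\alpha/2}$, which gives A2. In both cases apply Theorem 2.4. $\square$

## Appendix

The first lemma is a known comparison principle; see [20, 29].

**Lemma A.1.** *The quantity $\mathcal W(E,\gamma,f)$ depends on the field only through $\gamma$, and it is nondecreasing in $\gamma$.*

*Proof.* We may assume that $E$ is finite. Let $Z_0,Z_1$ be independent, with variograms $\gamma_0,\gamma_1$, and put $Z_t=\sqrt{1-t}\,Z_0+\sqrt t\,Z_1$. For $m>1$ let

$$F_t=\Big(\sum_xe^{m(Z_t(x)-\operatorname{Var}Z_t(x)/2-f(x))}\Big)^{1/m},$$

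and let $p_x$ be the share of the term $x$ in this sum. Gaussian integration by parts gives

$$\frac d{dt}\mathbb EF_t=\frac{m-1}2\,\mathbb E\Big(F_t\sum_{x,y}p_xp_y\,(\gamma_1-\gamma_0)(x,y)\Big).$$

Integrate over $t$ and let $m\to\infty$. $\square$

**Lemma A.2.** *For a continuous Gaussian field on a compact set $E\subset\mathbb R^d$ and a convex body $F$,*

$$|F|\,\mathcal W(E,\gamma)\le|E-F|\,\sup_z\mathcal W\big(E\cap(z+F),\gamma\big),$$

*where $E-F$ is the set of differences.*

*Proof.* Let $x^*$ maximize $Z-\frac12\operatorname{Var}Z$ over $E$. For every $z\in x^*-F$, the supremum over $E$ equals the supremum over $E\cap(z+F)$. Integrate over $z\in E-F$ and take expectations. $\square$

The next lemma goes back to Ylvisaker [30].

**Lemma A.3.** *Let $X$ be a centered continuous Gaussian field on a compact set, with unit variance and correlation $r(x,y)<1$ for $x\neq y$. Then $\sup X$ has a density $J\varphi$ with $J$ nondecreasing.*

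*Proof.* On a finite set,

$$J(v)=\sum_x\mathbb P\big(X(y)-r(x,y)X(x)\le v(1-r(x,y))\text{ for all }y\ne x\big),$$

which is nondecreasing. As in (4.16), $J(v)\le2\,\mathbb Ee^{v\sup X-v^2/2}$ for $v\ge0$, uniformly over finite subsets. Let the subsets increase to a dense set and apply Helly's theorem. $\square$

Finally, we state the zero-temperature Parisi formula. It is Theorem 1 of Chen and Sen [5], written in the variable $\Phi$ of [15], and it rests on [4, 27]. The linear term of $\xi$ acts as an external field, and the constant term does not affect the expectation.

**Theorem A.4.** *Let $\xi(R)=\sum_{p\ge0}a_pR^p$, with $a_p\ge0$ and $\sum_p2^pa_p<\infty$. Let $Z_N$ be a centered Gaussian field on the unit sphere of $\mathbb R^N$ with covariance $N\xi(\langle x,x'\rangle)$. Then*

$$\lim_{N\to\infty}\frac1N\,\mathbb E\max Z_N=\frac12\inf_\Phi\Big(\xi'(0)\Phi(0)+\int_0^1\Big(\xi''\Phi+\frac1\Phi\Big)dR\Big),$$

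*where $\Phi$ ranges over the positive, continuous, concave, nonincreasing functions on $[0,1]$.*

## References

[1] Auffinger, A. and Zeng, Q. (2023). Complexity of Gaussian random fields with isotropic increments. *Comm. Math. Phys.* **402**.

[2] Borovkov, K., Mishura, Y., Novikov, A. and Zhitlukhin, M. New and refined bounds for expected maxima of fractional Brownian motion. arXiv:1612.07842.

[3] Chen, H.-B., Guionnet, A., Ko, J., Lacroix-A-Chez-Toine, B. and Mourrat, J.-C. (2026). One-sided large deviations for the ground-state energy of spin glasses. Preprint.

[4] Chen, W.-K. (2013). The Aizenman–Sims–Starr scheme and Parisi formula for mixed $p$-spin spherical models. *Electron. J. Probab.* **18**.

[5] Chen, W.-K. and Sen, A. (2017). Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. *Comm. Math. Phys.* **350** 129–173.

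[6] Dębicki, K., Hashorva, E. and Ji, L. (2016). Extremes of a class of nonhomogeneous Gaussian random fields. *Ann. Probab.* **44** 984–1012.

[7] Dębicki, K. and Kisowski, P. (2008). A note on upper estimates for Pickands constants. *Statist. Probab. Lett.* **78**.

[8] Delorme, M., Rosso, A. and Wiese, K. J. Pickands' constant at first order in an expansion around Brownian motion. arXiv:1609.07909.

[9] Dieker, A. B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. *Bernoulli* **20**.

[10] Fyodorov, Y. V. and Sommers, H.-J. (2007). Classical particle in a box with random potential: exploiting rotational symmetry of replicated Hamiltonian. *Nuclear Phys. B* **764**.

[11] Guerra, F. (2003). Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* **233** 1–12.

[12] Guerra, F. and Toninelli, F. L. (2002). The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* **230** 71–79.

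[13] Harper, A. J. Pickands' constant $H_\alpha$ does not equal $1/\Gamma(1/\alpha)$, for small $\alpha$. arXiv:1404.5505.

[14] Huang, B. and Sellke, M. A constructive proof of the spherical Parisi formula. arXiv:2311.15495.

[15] Jagannath, A. and Tobasco, I. (2017). Low temperature asymptotics of spherical mean field spin glasses. *Comm. Math. Phys.* **352** 979–1017.

[16] Klimovsky, A. (2012). High-dimensional Gaussian fields with isotropic increments seen through spin glasses. *Electron. Commun. Probab.* **17**.

[17] Lacroix-A-Chez-Toine, B., Fyodorov, Y. V. and Le Doussal, P. (2024). Replica-symmetry breaking transitions in the large deviations of the ground-state of a spherical spin-glass. *J. Stat. Phys.* **191**.

[18] Lifshits, M. A. (1994). Tail probabilities of Gaussian suprema and Laplace transform. *Ann. Inst. H. Poincaré Probab. Statist.* **30**.

[19] Mézard, M. and Parisi, G. (1991). Replica field theory for random manifolds. *J. Physique I* **1**.

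[20] Mourtada, J. Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

[21] Pickands, J. III (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145** 51–73.

[22] Piterbarg, V. I. (1996). *Asymptotic Methods in the Theory of Gaussian Processes and Fields.* Amer. Math. Soc., Providence.

[23] Ruelle, D. (1987). A mathematical reformulation of Derrida's REM and GREM. *Comm. Math. Phys.* **108** 225–239.

[24] Shao, Q.-M. (1996). Bounds and estimators of a basic constant in extreme value theory of Gaussian processes. *Statist. Sinica* **6**.

[25] Shepp, L. A. (1971). First passage time for a particular Gaussian process. *Ann. Math. Statist.* **42** 946–951.

[26] Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.

[27] Talagrand, M. (2006). Free energy of the spherical mean field model. *Probab. Theory Related Fields* **134** 339–382.

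[28] Talagrand, M. (2007). Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. *J. Stat. Phys.* **126**.

[29] Vitale, R. A. (1996). The Wills functional and Gaussian processes. *Ann. Probab.* **24**.

[30] Ylvisaker, D. (1968). A note on the absence of tangencies in Gaussian sample paths. *Ann. Math. Statist.* **39**.
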